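\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\begin{document}
\title{Flows on signed graphs without small cuts between unbalanced circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet conjectured that every flow-admissible signed graph admits a nowhere-zero $6$-flow. This is known for signed graphs without long barbells and for cyclically $5$-edge-connected cubic signed graphs. We extend both results by proving the conjecture for every connected signed graph in which no edge-cut of size at most three separates two unbalanced circuits. In particular, it holds for all cyclically $4$-edge-connected signed graphs. We also prove it for signed graphs without three vertex-disjoint unbalanced circuits, and we determine which modulo $k$-flows of these graphs can be converted into integer $k$-flows. The last result answers a question of Lu, Luo, Schubert, Steffen and Zhang.
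\end{abstract}

\section{Introduction}

Seymour \cite{Seymour} obtained his $6$-flow theorem by constructing a modulo $6$-flow, which in an unsigned graph can always be converted into an integer $6$-flow. Bouchet \cite{Bouchet} conjectured that every flow-admissible signed graph also admits a nowhere-zero $6$-flow. Here the modulo flow is known to exist \cite{DLLLZZ}, but the conversion may fail. The best general bound has recently dropped from $11$ \cite{DLLLZZ} to $9$ \cite{HLLZ} and then to $8$ \cite{EH}. The bound $8$ had been proved earlier for $3$-edge-connected signed graphs \cite{DNS}.

The conjecture itself has been confirmed for some special families (see e.g.~\cite{KR,RZ,WLZZ}). The two results closest to ours are the following.

\begin{theorem}{\rm (Lu, Luo, Schubert, Steffen and Zhang \cite{LLSSZ})}\label{TH: barbell}
Every flow-admissible signed graph without long barbells admits a nowhere-zero $6$-flow.
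\end{theorem}

\begin{theorem}{\rm (Nurse \cite{Nurse})}\label{TH: Nurse}
Every flow-admissible cyclically $5$-edge-connected cubic signed graph admits a nowhere-zero $6$-flow.
\end{theorem}

A connected signed graph has no long barbell precisely when no edge-cut, of any size, separates two unbalanced circuits. Our main result shows that it is enough to exclude such cuts of size at most three.

\begin{theorem}\label{TH: main}
Let $(G,\sigma)$ be a connected flow-admissible signed graph. If no edge-cut of size at most three separates two unbalanced circuits, then $(G,\sigma)$ admits a nowhere-zero $6$-flow.
\end{theorem}

Theorem~\ref{TH: main} contains Theorems~\ref{TH: barbell} and~\ref{TH: Nurse}. It settles Bouchet's conjecture for all cyclically $4$-edge-connected signed graphs, cubic or not, where the best previous bound we know of is $8$. The number $6$ cannot be lowered, since a signed Petersen graph without long barbells has flow number $6$ (see \cite{LLSSZ}). We do not prove the conjecture in full. However, small cuts can be allowed when there are few disjoint unbalanced circuits, which gives a second extension of Theorem~\ref{TH: barbell}.

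\begin{theorem}\label{TH: few}
A flow-admissible signed graph admits a nowhere-zero $6$-flow if it has no three vertex-disjoint unbalanced circuits, or if it is $3$-edge-connected and has no six vertex-disjoint unbalanced circuits.
\end{theorem}

In Section~\ref{S: lift} we study the conversion of modulo flows. Lu et al.~\cite{LLSSZ} proved that, for odd $k$, each nowhere-zero $\mathbb Z_k$-flow of a signed graph without long barbells is congruent to a nowhere-zero $k$-flow. They asked whether this remains true for even $k\ge 6$. It does not, and we give the exact condition for all $k$ and for a larger family of graphs. The tool is Tutte's factor theorem. Matchings were used for this purpose by Nurse \cite{Nurse}, and our computation follows that of Echeverr\'{\i}a and Henderschedt \cite{EH}. A related rounding argument is due to Jafari \cite{Jafari}.

In a cyclically $4$-edge-connected graph, the conversion of a $\mathbb Z_6$-flow can be obstructed only by a global parity condition and by $4$-edge-cuts with all values $\pm1$. The main new step, in Section~\ref{S: light}, is a construction which avoids these cuts. It refines Seymour's method of removing circuits \cite{Seymour}, in the language of waterings from \cite{DLLLZZ}. We also use the device of negating a flow on one side of a bridge, as in \cite{DN}. Section~\ref{S: parity} deals with the parity, and Theorem~\ref{TH: main} is proved in Section~\ref{S: integer}.

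\section{Notations and Terminology}

Graphs are finite and may have loops and parallel edges. For $X\subseteq V(G)$, we write $X^c=V(G)\setminus X$, and $\delta(X)$ is the set of edges between $X$ and $X^c$. We call these the {\em boundary edges} of $X$. Note that $\delta(X\triangle Y)=\delta(X)\triangle\delta(Y)$. The cut $\delta(X)$ {\em separates} two circuits if one lies in $G[X]$ and the other in $G[X^c]$. A graph is {\em cyclically $k$-edge-connected} if no cut with fewer than $k$ edges separates two circuits. To {\em contract} $X$ is to delete the edges of $G[X]$ and identify the vertices of $X$.

In a signed graph $(G,\sigma)$, let $E_N$ be the set of negative edges. A circuit is {\em unbalanced} if it has an odd number of negative edges. A subgraph is {\em unbalanced} if it contains an unbalanced circuit and is {\em balanced} otherwise. We apply the same words to a vertex set, according to the subgraph it induces. A {\em long barbell} consists of two vertex-disjoint unbalanced circuits and a path joining them. A {\em theta} consists of three internally disjoint paths with the same two ends. A $2$-connected unbalanced subcubic graph which is not a circuit contains an unbalanced theta.

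An {\em orientation} $\tau$ gives each half-edge a value $\pm1$, so that $\tau(h)\tau(h')=-\sigma(e)$ for the two half-edges $h,h'$ of an edge $e$. We fix an orientation and omit it from the notation. For a mapping $\phi$ from the edges to an abelian group, let $\partial\phi(v)=\sum\tau(h)\phi(e_h)$, where $h$ runs over the half-edges at $v$ and $e_h$ is the edge containing $h$. Then $\phi$ is a {\em flow} if $\partial\phi=0$. A {\em nowhere-zero $k$-flow} is an integer flow $f$ with $0<|f(e)|<k$ for all $e$, and $(G,\sigma)$ is {\em flow-admissible} if it has one for some $k$. {\em Switching} at a vertex reverses all half-edges at that vertex and changes the signs accordingly. It preserves flows and balance, and every balanced subgraph can be made all-positive by switching.

A {\em lift} of a nowhere-zero $\mathbb Z_k$-flow $\phi$ is a nowhere-zero $k$-flow congruent to $\phi$ on every edge. For $e\in E_N$, let $\tau(e)$ be the common value of $\tau$ on the half-edges of $e$. Summing $\partial\phi$ over all vertices shows that every flow satisfies $2\sum_{e\in E_N}\tau(e)\phi(e)=0$. We call $\phi$ {\em neutral} if
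$$\sum_{e\in E_N}\tau(e)\phi(e)=0.$$
Integer flows are neutral, and so are $\mathbb Z_k$-flows for odd $k$. A $\mathbb Z_6$-flow is neutral if and only if the number of negative edges with odd value is even.

We will use the following known results.

\begin{theorem}{\rm (DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ})}\label{TH: Z6}
Every flow-admissible signed graph admits a neutral nowhere-zero $\mathbb Z_6$-flow.
\end{theorem}

\begin{lemma}{\rm (Seymour \cite{Seymour}; Lu, Luo and Zhang \cite{LLZ})}\label{LE: extend}
Let $u$ be a vertex of degree at most three in a bridgeless unsigned graph. Every assignment of values from $\{\pm1,\dots,\pm5\}$ to $\delta(u)$ with zero boundary at $u$ extends to a nowhere-zero $6$-flow.
\end{lemma}

\begin{theorem}{\rm (Tutte \cite{Tutte})}\label{TH: factor}
Let $H$ be a loopless graph and $b:V(H)\to\mathbb Z_{\ge0}$. For disjoint $A,B\subseteq V(H)$, call a component $K$ of $H-A-B$ odd if $b(K)+e(K,B)$ is odd, where $e(K,B)$ counts the edges between $K$ and $B$. Let $q(A,B)$ be the number of odd components and
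$$\eta(A,B)=b(A)+\sum_{v\in B}\bigl(d_{H-A}(v)-b(v)\bigr)-q(A,B).$$
Then $\eta(A,B)\equiv b(V(H))\pmod 2$. Moreover, $H$ has a spanning subgraph with degree function $b$ if and only if $\eta(A,B)\ge0$ for all $A,B$.
\end{theorem}

\section{From modulo flows to integer flows}\label{S: lift}

\begin{theorem}\label{TH: lift}
Let $k\ge2$ and let $(G,\sigma)$ be a connected signed graph without three vertex-disjoint unbalanced circuits. A nowhere-zero $\mathbb Z_k$-flow of $(G,\sigma)$ has a lift if and only if it is neutral. In particular, it always has a lift when $k$ is odd.
\end{theorem}

For even $k\ge4$, neutrality is a real restriction. Take one vertex with two negative loops, both oriented outward, and give them the values $1$ and $\frac k2-1$. This signed graph is flow-admissible and has no long barbell, but the $\mathbb Z_k$-flow is not neutral. So the question from \cite{LLSSZ} has a negative answer.

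For a nowhere-zero $\mathbb Z_k$-flow $\phi$, let $w(e)$ be the smallest absolute value of an integer congruent to $\phi(e)$, and let $w(F)=\sum_{e\in F}w(e)$.

\begin{lemma}\label{LE: obstruction}
Let $\phi$ be a neutral nowhere-zero $\mathbb Z_k$-flow of a connected signed graph $(G,\sigma)$. If $\phi$ has no lift, then there are pairwise disjoint unbalanced vertex sets $X_1,\dots,X_m$ and integers $y_1,\dots,y_m$ such that
$$w(\delta(X_i))\le y_i,\qquad 0<y_i<k,\qquad \sum_{i=1}^m(k-y_i)\ge 2k.$$
In particular $m\ge3$. If $k$ is even, then every $y_i$ is even.
\end{lemma}

\begin{proof}
Form an unsigned graph $H$ by replacing each positive edge by a path of length two and each negative edge by a path of length three. Define $x:E(H)\to\{1,\dots,k-1\}$ so that consecutive values on each path add up to $k$, and the end edge corresponding to a half-edge $h$ has value congruent to $\tau(h)\phi(e_h)$. Then $b(v)=x(\delta_H(v))/k$ is an integer for each $v\in V(H)$. Neutrality gives $x(E(H))\equiv0\pmod k$, so $b(V(H))$ is even.

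If $H$ had a spanning subgraph with degree function $b$, then subtracting $k$ from $x$ on its edges would make the sum at every vertex zero. This would give a lift. Hence $\eta(A,B)\le-2$ for some $A,B$ by Theorem~\ref{TH: factor}.

For an edge $e$ leaving a component $K$ of $H-A-B$, put $y(e)=x(e)$ if $e$ goes to $A$, and $y(e)=k-x(e)$ if $e$ goes to $B$. Let $y(K)=y(\delta_H(K))$. Expand $k\eta(A,B)$ using $kb(v)=x(\delta_H(v))$. Edges between $A$ and $B$ contribute zero, and edges inside $A$ or inside $B$ contribute positively. Therefore
$$-2k\ge k\eta(A,B)\ge\sum_{K\text{ odd}}\bigl(y(K)-k\bigr).$$

Let $K$ be odd. Then $K\ne H$, so $y(K)>0$. If $k$ is even, the identity $kb(K)=2x(E(K))+x(\delta_H(K))$ shows that $y(K)$ is even. Suppose $K$ is bipartite with classes $K_1,K_2$. Then $k(b(K_1)-b(K_2))$ is a sum of terms $\pm x(e)$ over $e\in\delta_H(K)$. Replacing $x(e)$ by $x(e)-k$ on the edges to $B$ turns it into a sum of terms $\pm y(e)$ which is an odd multiple of $k$. Thus $y(K)\ge k$.

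Consequently each odd component $K$ with $y(K)<k$ contains an odd circuit, and $X=V(K)\cap V(G)$ is unbalanced. The path replacing an edge $e\in\delta_G(X)$ contains an edge of $\delta_H(K)$, on which $y\ge w(e)$. These sets $X$ and numbers $y(K)$ are as required.
\end{proof}

\noindent{\bf Proof of Theorems~\ref{TH: lift} and~\ref{TH: few}.}
A flow with a lift is neutral, and the converse in Theorem~\ref{TH: lift} follows from $m\ge3$ in Lemma~\ref{LE: obstruction}. Applying Theorems~\ref{TH: Z6} and~\ref{TH: lift} to each component proves the first part of Theorem~\ref{TH: few}. If $G$ is $3$-edge-connected and $k=6$, then every $y_i$ in Lemma~\ref{LE: obstruction} equals $4$, so $m\ge6$. With Theorem~\ref{TH: Z6}, this proves the second part.
\hfill$\Box$

\section{Modulo $6$-flows without light cuts}\label{S: light}

In this section and the next, $(G,\sigma)$ is a loopless cubic signed graph and $U\subseteq V(G)$ satisfies
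\begin{equation}\label{EQ: four}
|\delta(X)|\ge4\quad\text{for every }X\subseteq U\text{ with }|X|\ge2.
\end{equation}
All vertex sets considered are subsets of $U$. Thus every nonempty set has at least three boundary edges, and
\begin{equation}\label{EQ: two}
\text{if }|\delta(X)|=4,\text{ then no vertex of }U\setminus X\text{ has two edges to }X.
\end{equation}
The {\em even values} in $\mathbb Z_6$ are $2,4$, and the {\em odd values} are $1,3,5$. Each of $0,2,4$ is a sum of two even values.

\begin{definition}
Let $W\subseteq U$.

(1) A {\em $W$-flow} is a mapping $\phi$ from the edges with an end in $W$ to $\mathbb Z_6\setminus\{0\}$ with $\partial\phi(v)=0$ for all $v\in W$. Its {\em pattern} is the set of edges with odd value. It is a {\em watering} of $W$ if it is even on $\delta(W)$.

(2) A {\em cell} is a set $Y$ such that $|\delta(Y)|=4$ and $G[Y]$ contains a circuit. It is {\em light} if every edge of $\delta(Y)$ has value $\pm1$.

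(3) A $W$-flow is {\em good} if no cell contained in $W$ is light.
\end{definition}

The aim of this section is the following theorem, together with a version for two prescribed boundary edges (Lemma~\ref{LE: dichotomy}).

\begin{theorem}\label{TH: good}
Every $W\subseteq U$ has a good watering.
\end{theorem}

\subsection{Cells, beads and tracks}

A {\em bead} is a set $B$ whose boundary is partitioned into two pairs of edges $L,L'$ such that the edges of each pair have distinct ends in $B$, and no proper subset $B'$ of $B$ has $|\delta(B')|=4$ and $L\subseteq\delta(B')$. Passing to $B\setminus B'$ shows that the last condition is symmetric in $L$ and $L'$. A bead is either a cell or a pair of adjacent vertices.

For a cell $S$ and two edges $a,b\in\delta(S)$, a {\em front} is a set $X\subseteq S$ with $|\delta(X)|=4$ and $a,b\in\delta(X)$. In particular, $S$ is a front.

\begin{lemma}\label{LE: cells}
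(a) Every cell induces a $2$-edge-connected, and hence $2$-connected, subgraph.

(b) The union of two intersecting cells is a cell.

(c) For fixed $S,a,b$, the fronts are linearly ordered by inclusion.

(d) Let $B$ be a bead with pairs $L,L'$, and let $Y\not\subseteq B$ be a cell meeting $B$. If $G[Y]$ contains no edge of $L'$, then $B\subseteq Y$ and $L'\subseteq\delta(Y)$.
\end{lemma}

\begin{proof}
(a) Suppose a cell is split into two nonempty parts joined by at most one edge. Their boundary sizes add up to at most six, so both are single vertices. Then the cell has no circuit, a contradiction.

(b) A common vertex of cells $Y,Y'$ has at least two of its three neighbors in each of them. So $|Y\cap Y'|\ge2$, and submodularity and (\ref{EQ: four}) give $|\delta(Y\cup Y')|=4$.

(c) For fronts $X,X'$, the edges $a,b$ join $X\cap X'$ to $(X\cup X')^c$. Hence $|\delta(X\setminus X')|+|\delta(X'\setminus X)|\le4$, and one of the two differences is empty.

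(d) By (a), the edges between $Y\cap B$ and $Y\setminus B$ are exactly the two edges of $L$. Both sets have at least two vertices, by the definition of a bead and by (\ref{EQ: two}). Their boundary sizes add up to eight. So $|\delta(Y\cap B)|=4$, which forces $Y\cap B=B$.
\end{proof}

We say that a family of partial assignments extends {\em uniformly} if the extensions can be chosen to have one common pattern.

\begin{definition}
A bead $N$ with pairs $L,L'$ is a {\em valve} with {\em ports} $L$ if all assignments of odd values to $L$ extend uniformly to good $N$-flows that are even on $L'$. Under a given flow, a valve is {\em open} if both ports have value $\pm1$.
\end{definition}\begin{definition}
A cell $S$ is {\em passable} if, for every labelling $\delta(S)=\{a,b,c,d\}$, there is a partition of $S$ into sets $S^\circ$ and $N_S$ with the following properties.
\begin{itemize}
\item[(P1)] $N_S$ is empty, or it is a valve with ports $c,d$ whose other two boundary edges go to $S^\circ$. In either case write $\delta(S^\circ)=\{a,b,e,f\}$.
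\item[(P2)] For each assignment of even values to $e,f$, there is a permutation $\pi$ of $\{1,3,5\}$ such that, for every odd $\alpha$, the assignment extends to an $S^\circ$-flow with value $\alpha$ on $a$ and $\pi(\alpha)$ on $b$.
\item[(P3)] The flows in (P2) all have the same pattern. Under each of them, every cell $Y\subsetneq S$ meeting $S^\circ$ has a boundary edge with value $2$, $3$ or $4$.
\end{itemize}
\end{definition}

Thus an odd path can cross a passable cell as though it were a vertex, possibly leaving a valve behind. We will show that every cell is passable. We first describe the step which the construction repeats.

Let $W$ be a set for which some edges of $\delta(W)$ are designated as {\em legs}. Let $\mathcal S$ be a family of passable cells and $\mathcal N$ a family of valves, all contained in $W$ and pairwise disjoint. Assume that the non-port boundary edges of each valve are legs. Obtain $H$ from $G[W]$ by contracting the members of $\mathcal S\cup\mathcal N$. The other vertices of $H$ are {\em ordinary}, and an ordinary vertex incident with a leg is a {\em leg vertex}.

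A {\em track} $P$ is either a circuit of $H$, or a path of $H$ extended at its two ends by distinct edges of $\delta(W)$ that are not legs. It is {\em rich} if it contains a valve or two leg vertices. For each $S\in\mathcal S$ on $P$, fix a partition $S=S^\circ\cup N_S$ in which $a,b$ are the edges of $P$ at $S$. The nonempty sets $N_S$ are the {\em new valves}. The {\em trace} $D\subseteq W$ of $P$ is the union of its ordinary vertices, its valves and its sets $S^\circ$. A {\em side edge} is an edge not on $P$ which is a boundary edge of one of these ordinary vertices or sets $S^\circ$.

\begin{lemma}\label{LE: track}
Assign even values to the side edges of a track $P$ with trace $D$. There are extensions to $D$-flows, odd on $P$ and even on the legs, as follows.

(a) If $P$ is a path without valves, then any odd value can be prescribed on its first edge, and the value on its last edge is a bijective function of this value.

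(b) Let $P$ be rich, and allow the legs to be given other even values. Then any odd values can be prescribed on both end edges if $P$ is a path, or on any one edge if $P$ is a circuit, with at most one valve of $P$ open.

(c) If $P$ is a rich circuit, then, with the same freedom on the legs, there is an extension with no valve of $P$ open.

All these flows have the same pattern. They are good on each valve of $P$ and satisfy (P3) on each cell of $P$.
\end{lemma}

\begin{proof}
Each ordinary vertex and each $S^\circ$ gives a bijection between the odd values on its two edges of $P$. This proves (a).

For (b), regard a circuit as a path by cutting it at the prescribed edge. Suppose $P$ has a valve $N$. Propagate values from both ends toward $N$, and give the value $3$ to the far port of every other valve that is met. Since valves accept all odd values on their ports, we obtain a $D$-flow in which only $N$ can be open.

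If $P$ has no valve, propagate values from the ends to two leg vertices. By changing its leg, each of these offers two values for the next edge. The part of $P$ between them acts as a bijection, and any two $2$-subsets of $\{1,3,5\}$ meet. So compatible choices exist.

For (c), apply (b) with the value $3$ on a port of $N$, if there is a valve.
\end{proof}

Call a cell {\em inner} if it lies in $W$, is disjoint from all members of $\mathcal N$, and has no leg in its boundary. By Lemma~\ref{LE: cells}(b), the maximal inner cells are pairwise disjoint.

\begin{observation}\label{OB: light}
Suppose $\mathcal S$ consists of the maximal inner cells. Consider a $W$-flow which is even on the legs and extends a flow from Lemma~\ref{LE: track}. Every light cell in $W$ which meets $D$ is a cell $S\in\mathcal S$ on $P$ whose new valve $N_S$ exists and is open.
\end{observation}

\begin{proof}
Such a cell $Y$ has no leg in its boundary. If it met a member of $\mathcal N$, then by Lemma~\ref{LE: cells}(d) it would lie inside this valve. The valve would be on $P$, where the flow is good. So $Y$ is inner and lies in some $S\in\mathcal S$ on $P$. By (P3), $Y=S$. If $N_S$ were empty, then $\delta(S)$ would contain two side edges, which are even.
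\end{proof}

\subsection{Constructing good flows}

\begin{lemma}\label{LE: dichotomy}
Suppose that every cell properly contained in $W$ is passable. Let $T\subseteq\delta(W)$ be empty or consist of two edges with distinct ends in $W$, and take the edges of $\delta(W)\setminus T$ as legs. Let $\mathcal N$ be a family of disjoint valves in $W$ whose non-port boundary edges are legs.

If $T=\emptyset$, then $W$ has a good watering with no member of $\mathcal N$ open. If $|T|=2$, then one of the following holds.
\begin{itemize}
\item[(A)] All assignments of even values to $T$ extend uniformly to good $W$-flows, even on the legs, with no member of $\mathcal N$ open.
\item[(B)] All assignments of odd values to $T$ extend uniformly to good $W$-flows, even on the legs, with at most one member of $\mathcal N$ open.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|W|$, the empty set being trivial. Negation preserves patterns, light cells and open valves. So the statement for $T=\emptyset$ allows us to prescribe an even value on any one leg. A valve with a leg as a port cannot be open, and we discard such valves from $\mathcal N$.

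If $G[W]$ is disconnected, treat its components separately. When the edges of $T$ go to different components, negation gives (A). So assume that $G[W]$ is connected.

Suppose a vertex $v$ has at least two legs. Then $v$ lies in no cell of $W$ and in no member of $\mathcal N$, and it is not incident with $T$. Apply induction to $W\setminus\{v\}$ and choose even values on the legs at $v$ to make its boundary zero. So assume that every vertex has at most one leg.

Let $\mathcal S$ be the family of maximal inner cells. These are proper subsets of $W$ since $|T|\le2$. Form $H$ as above. If $T\ne\emptyset$, obtain $H^+$ by adding a vertex $r$ as the outer end of both edges of $T$. Otherwise let $H^+=H$. All degrees in $H^+$ are between two and four, and $r$ is not a cut vertex.

Let $K=H^+$ if $H^+$ has no cut vertex, and otherwise let $K$ be an end block avoiding $r$. The subset of $W$ corresponding to $K-r$ has at least two vertices, and at most two of its boundary edges are not legs. By (\ref{EQ: four}) it has at least two legs. So $K$ has a circuit through a valve or through two leg vertices. This circuit gives a rich track $P$, which is a path with end edges $T$ if the circuit contains $r$.

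Let $D$ be the trace of $P$ and $W'=W\setminus D$. Let $\mathcal N'$ consist of the new valves and the members of $\mathcal N$ not on $P$. In each case below we obtain a good $W'$-flow by induction, applied with $\mathcal N'$, and give the value $2$ to every side edge still without a value. We then extend to $D$ by Lemma~\ref{LE: track}.

\medskip\noindent{\em Case 1. $P$ is a path.}
Take a good watering of $W'$ with no member of $\mathcal N'$ open. Lemma~\ref{LE: track}(b) and Observation~\ref{OB: light} give (B).

\medskip\noindent{\em Case 2. $P$ is a circuit and at most one edge of $T$ has an end in $W'$.}
Prescribe even values on $T$. Take a watering of $W'$ as in Case 1, negated if necessary to agree with them. Any edge of $T$ with an end in $D$ is a side edge. Lemma~\ref{LE: track}(c) and Observation~\ref{OB: light} give (A), or the required watering when $T=\emptyset$.

\medskip\noindent{\em Case 3. $P$ is a circuit and both edges of $T$ have an end in $W'$.}
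Apply induction to $W'$, $T$ and $\mathcal N'$. We show that the alternative obtained also holds for $W$. Fix one of the resulting $W'$-flows. If no new valve is open, extend it by Lemma~\ref{LE: track}(c).

Otherwise we are in (B), and a new valve $N_S$ is the only open member of $\mathcal N'$. Extend by Lemma~\ref{LE: track}(b), prescribing the value $3$ on an edge of $P$ at $S$. Then $S$ is not light, and at most one member of $\mathcal N$ is open. In both situations the flow is good by Observation~\ref{OB: light}, and its pattern does not depend on the values on $T$.
\end{proof}

\begin{lemma}\label{LE: passable}
Every cell is passable.
\end{lemma}

\begin{proof}
Let $S$ be a cell with $\delta(S)=\{a,b,c,d\}$, and assume that all smaller cells are passable. Then Lemma~\ref{LE: dichotomy} applies to every subset of $S$.

\begin{claim}\label{CL: bead}
Let $B\subseteq S$ be a bead with pairs $L,L'$. For any even values on $L'$, there are three good $B$-flows with these values which realize a bijection between the odd values on the two edges of $L$. The pattern is independent of all these values.
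\end{claim}

Take $W=B$, $T=L$ and $\mathcal N=\emptyset$, so the legs are the edges of $L'$. Form $H^+$ as in the last proof. If $|B|=2$, it is a triangle. Otherwise it is bridgeless by Lemma~\ref{LE: cells}(a). A cut vertex would then be a contracted cell $Y$ with exactly two edges to a component of $H^+-Y$ avoiding $r$. The corresponding set $X\subsetneq B$ has at least two vertices by (\ref{EQ: two}). By (\ref{EQ: four}), $\delta(X)$ consists of those two edges and $L'$, contrary to the definition of a bead.

So $H^+$ has a circuit through $r$ and the end of an edge of $L'$. Let $D$ be the trace of the corresponding track. At most one edge of $L'$ has an end in $B\setminus D$. By Lemma~\ref{LE: dichotomy} and negation, $B\setminus D$ has a good watering which agrees with the prescribed values and opens no new valve. The claim follows from Lemma~\ref{LE: track}(a) and Observation~\ref{OB: light}.

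\medskip
By Lemma~\ref{LE: cells}(c), the fronts for $a,b$ form a chain $X_1\subsetneq\dots\subsetneq X_m=S$. Put $X_0=\emptyset$ and $L_0=\{a,b\}$. For $1\le i\le m$, let $B_i=X_i\setminus X_{i-1}$ and $L_i=\delta(X_i)\setminus\{a,b\}$. Thus $L_m=\{c,d\}$.

\begin{claim}\label{CL: chain}
Each $B_i$ is a bead with pairs $L_{i-1},L_i$. A cell $Y\subsetneq S$ either lies in some $B_i$ or satisfies $L_i\subseteq\delta(Y)$ for some $0<i<m$.
\end{claim}

The set $\delta(B_i)=L_{i-1}\triangle L_i$ has even size at least three, so the two pairs are disjoint. Likewise $|\delta(S\setminus X_i)|=4$ for $0<i<m$. For these $i$, applying (\ref{EQ: two}) to $X_i$ and $S\setminus X_i$ shows that the edges of $L_i$ have no common end. The edges of $\delta(S)$ have distinct ends in $S$ by Lemma~\ref{LE: cells}(a). Finally, a set $B'\subsetneq B_i$ with $|\delta(B')|=4$ and $L_{i-1}\subseteq\delta(B')$ would give a further front $X_{i-1}\cup B'$. So $B_i$ is a bead.

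Let $B_j$ and $B_l$ be the first and last beads met by $Y$, and suppose $j<l$. Lemma~\ref{LE: cells}(d) gives $\delta(Y)=L_{j-1}\cup L_l$. Since $Y\ne S$, we have $\delta(Y)\neq\delta(S)$, so $j>1$ or $l<m$. This proves the claim.

\medskip
We now divide $B_2,\dots,B_m$ into consecutive groups. Let $B_i$ be the first of them not yet used. Apply Lemma~\ref{LE: dichotomy} to $B_i$ with $T=L_i$ and $\mathcal N=\emptyset$.
\begin{itemize}
\item If (A) holds, then $B_i$ alone is a group.
\item If (A) fails and $i<m$, then $B_i\cup B_{i+1}$ is a group.
\item If (A) fails and $i=m$, then $B_m$ is a valve by (B), and we set $N_S=B_m$.
\end{itemize}
If the last case does not occur, set $N_S=\emptyset$. Then (P1) holds with $S^\circ=S\setminus N_S$.

For each group, any even values on its last pair extend uniformly over the group, with a good flow on each bead and even values on its first pair. For a single bead this is (A). For $B_i\cup B_{i+1}$, apply Claim~\ref{CL: bead} to $B_{i+1}$ with the value $3$ on one edge of $L_i$, and then apply (B) to $B_i$.

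Given even values on $\delta(S^\circ)\setminus\{a,b\}$, extend them through the groups from last to first. This produces even values on $L_1$, and Claim~\ref{CL: bead} for $B_1$ gives (P2). Every $L_i$ with $0<i<m$ is even or contains an edge of value $3$. Hence (P3) follows from Claim~\ref{CL: chain}.
\end{proof}

By Lemma~\ref{LE: passable}, the first hypothesis of Lemma~\ref{LE: dichotomy} always holds. The case $T=\mathcal N=\emptyset$ is Theorem~\ref{TH: good}.

\section{Waterings of prescribed parity}\label{S: parity}

The {\em parity} of a $W$-flow is the number of negative edges in its pattern, modulo $2$. Switching at a vertex of $W$ does not change it. We can prescribe the parity at the cost of a few light cells.

\begin{theorem}\label{TH: parity}
If $G[W]$ contains an unbalanced theta, then $W$ has a watering of each parity under which no four pairwise disjoint unbalanced cells in $W$ are all light.
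\end{theorem}

The proof needs some preparation. An {\em atom} is an unbalanced cell which is minimal under inclusion.

\begin{observation}\label{OB: atom}
At most two pairwise disjoint unbalanced cells meet an atom $A$.
\end{observation}

Indeed, such a cell other than $A$ is not contained in $A$. By Lemma~\ref{LE: cells}(a), it induces at least two of the four edges of $\delta(A)$.

The next result is a special case of the lemma on waterings of shrubberies from which Theorem~\ref{TH: Z6} is derived in \cite{DLLLZZ}. We identify $\mathbb Z_2\times\mathbb Z_3$ with $\mathbb Z_6$.

\begin{lemma}{\rm (DeVos et al.~\cite{DLLLZZ})}\label{LE: shrubbery}
Let $R$ be a $2$-connected subcubic signed graph with an unbalanced theta and no balanced $4$-circuit. Suppose that $\sum_{v\in X}(3-d_{R[X]}(v))\ge4$ for every $X\subseteq V(R)$ with $|X|\ge2$. Then for each $\epsilon\in\{0,1\}$ there is $\phi:E(R)\to\mathbb Z_6\setminus\{0\}$ such that $\partial\phi=0$ at vertices of degree three, $\partial\phi\in\{2,4\}$ at vertices of degree two, and the number of negative edges with odd value is congruent to $\epsilon$ modulo $2$.
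\end{lemma}

\begin{lemma}\label{LE: both}
If $G[W]$ is $2$-connected and contains an unbalanced theta, then $W$ has waterings of both parities.
\end{lemma}

\begin{proof}
We use induction on the number of balanced $4$-circuits in $G[W]$. If there is none, apply Lemma~\ref{LE: shrubbery}. Otherwise let $Q$ be one, and switch so that it is all-positive. It has no chord by (\ref{EQ: four}).

Let $\Pi$ be the all-positive Petersen graph with two adjacent vertices deleted. It is $2$-connected, has girth five, and has four pairwise nonadjacent vertices of degree two. Replace $Q$ by $\Pi$, attaching the four boundary edges to these vertices, and let $W'$ be the resulting set. It induces a $2$-connected unbalanced graph which is not a circuit. By (\ref{EQ: two}), no $4$-circuit of this graph meets $\Pi$.

We check (\ref{EQ: four}) for $X\subseteq W'$ with $|X|\ge2$. It is clear if $X$ contains or avoids $V(\Pi)$. If $X\subseteq V(\Pi)$, it follows from the same property of the Petersen graph. In the remaining case at least two edges of $\Pi$ lie in $\delta(X)$. If $X$ contains at least two attachment vertices, then $|\delta(X)|\ge|\delta(X\cup V(\Pi))|\ge4$. Otherwise $|\delta(X)|\ge|\delta(X\setminus V(\Pi))|+1\ge4$.

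By induction $W'$ has waterings of both parities. In each, the total outflow from $\Pi$ is zero. So the values outside $\Pi$ extend to $Q$ in six ways, and each edge of $Q$ is zero in only one of them. A nowhere-zero extension is a watering of $W$ with the same parity.
\end{proof}

\begin{lemma}\label{LE: odd boundary}
Let $G[W]$ be connected and let $T\subseteq\delta(W)$ have even size. There is a $W$-flow whose odd boundary edges are exactly those of $T$. If $G[W]$ is $2$-connected and unbalanced and $T\ne\emptyset$, then there are such flows of both parities.
\end{lemma}

\begin{proof}
Choose a subset $J$ of a spanning tree of $G[W]$ so that each vertex of $W$ has even degree in $J\cup T$. As $G$ is cubic, $J\cup T$ consists of paths through $W$ which are disjoint in $W$ and pair the edges of $T$. Take a watering of the vertices of $W$ off these paths, and give the value $2$ to all other edges off the paths. Propagating odd values along the paths gives the first assertion.

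Note that the value of a $W$-flow on any one boundary edge can be changed to any nonzero value of the same parity, keeping the pattern. For an even edge, negate the flow. For an odd edge, push $2$ or $4$ units along the path of odd edges which starts there.

We prove the second assertion by induction on $|W|$. Let $t\in T$ have end $v\in W$, and let $e_1,e_2$ be the other edges at $v$. Put $W'=W\setminus\{v\}$. For $i=1,2$, take a $W'$-flow $\phi_i$ whose odd boundary edges are $(T\setminus\{t\})\cup\{e_i\}$. Every such flow extends to $v$ with an odd value on $t$. Let $Z_i$ be the pattern of the extension of $\phi_i$.

The set $Z_1\triangle Z_2$ is a union of disjoint circuits of $G[W]$, one of which, say $C$, contains $v$. Every bridge of $G[W']$ separates the ends of $e_1$ and $e_2$. So $C$ meets every $2$-edge-connected component of $G[W']$.

Suppose one of these components, with vertex set $B$, is unbalanced. Then $\delta(B)$ has an odd edge under some $\phi_i$. By induction, replace $\phi_i$ on $B$ by a flow of the opposite parity with the same odd boundary edges. Each component of $G[W'\setminus B]$ is attached to $B$ by one edge, so its flow can be adjusted to agree, keeping its pattern. This gives both parities on $W$.

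Otherwise $W'$ is balanced. Then all circuits of $G[W]$ through $v$ are unbalanced and all others are balanced. So $Z_1\triangle Z_2$ has an odd number of negative edges, as required.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{TH: parity}.}
We use induction on $|W|$. Suppose $W$ can be split into nonempty sets $W_1,W_2$ joined by at most one edge, with the theta in $W_1$. Apply induction to $W_1$ and Theorem~\ref{TH: good} to $W_2$, negating the second watering if necessary. Every cell in $W$ lies in $W_1$ or $W_2$, so we are done. Thus assume that $G[W]$ is $2$-connected.

Take all edges of $\delta(W)$ as legs. Call a cell in $W$ {\em dangerous} if it is unbalanced and has no leg in its boundary. Under a watering, every light unbalanced cell in $W$ is dangerous. By Lemma~\ref{LE: both}, we may assume that a dangerous cell exists. The maximal dangerous cells are disjoint by Lemma~\ref{LE: cells}(b). Contract them in $G[W]$ to obtain a bridgeless graph $H$.

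\begin{claim}\label{CL: circuit}
We may assume that $H$ has a circuit through two leg vertices and a contracted cell.
\end{claim}

As in Lemma~\ref{LE: dichotomy}, an end block of $H$ has a circuit $C$ through two leg vertices. Suppose all vertices of $C$ are ordinary. If $G[W]-V(C)$ contains an unbalanced theta, apply induction to it and extend by Lemma~\ref{LE: track}(c). This proves the theorem, since no dangerous cell meets $C$.

Otherwise let $Z$ be a contracted cell. It lies on no circuit of $H-V(C)$, since such a circuit and $G[Z]$ would give an unbalanced theta. None of the four edges at $Z$ is a bridge. So they begin four internally disjoint paths from $Z$ to $C$. The ends of these paths are distinct vertices of degree three. Two of the ends lie on the same arc of $C$ between the two leg vertices. Rerouting this arc through $Z$ proves the claim.

\begin{claim}\label{CL: atom}
There is a dangerous atom $A$ with the following property. After contracting $A$ and the maximal dangerous cells disjoint from $A$ in $G[W]$, some circuit contains $A$ and two leg vertices.
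\end{claim}

Let the circuit in Claim~\ref{CL: circuit} use the edges $a_0,b_0$ at a contracted cell $Z$. The smallest unbalanced front of $Z$ for $a_0,b_0$ is a cell. Choose an atom $A$ in it. In $G[Z]$, contract $A$ and the maximal unbalanced cells contained in $Z\setminus A$, and add a vertex $r$ as the outer end of $a_0$ and $b_0$. The resulting graph is bridgeless.

Suppose a vertex $Y$ separates $A$ from $r$. Then $Y$ is a contracted unbalanced cell with exactly two edges to the component containing $A$. Let $X\subseteq Z$ correspond to this component. By (\ref{EQ: four}), $\delta(X)$ consists of those two edges and both edges of $\delta(Z)\setminus\{a_0,b_0\}$. Hence $Z\setminus X$ is an unbalanced front disjoint from $A$. This contradicts Lemma~\ref{LE: cells}(c) and the choice of $A$.

So some circuit contains $r$ and $A$. Splice it into the circuit of Claim~\ref{CL: circuit}. Since every dangerous cell meeting $Z$ lies in $Z$, this proves the claim.

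\medskip\noindent{\bf Final step.}
Write $\delta(A)=\{a,b,c,d\}$, where $a,b$ are on the circuit of Claim~\ref{CL: atom}. This circuit gives a rich track $P$ in $W\setminus A$ with end edges $a,b$. Here $\mathcal S$ consists of the maximal dangerous cells disjoint from $A$, $\mathcal N=\emptyset$, and the legs are the edges of $\delta(W)$. Let $D$ be the trace of $P$, let $\mathcal N'$ be the family of new valves, and put $W'=W\setminus(A\cup D)$.

If both $c$ and $d$ have an end in $W'$, then these ends are distinct by (\ref{EQ: two}). Apply Lemma~\ref{LE: dichotomy} to $W'$, $\{c,d\}$ and $\mathcal N'$. Put $T=\{a,b\}$ if (A) holds, and $T=\{a,b,c,d\}$ otherwise. If at most one of $c,d$ has an end in $W'$, put $T=\{a,b\}$, and use the watering from Lemma~\ref{LE: dichotomy} or its negative.

In every case, each $A$-flow whose odd boundary edges are those of $T$ extends to a good $W'$-flow which is even on $\delta(W')\setminus T$ and opens at most one new valve. It then extends over $D$ by Lemma~\ref{LE: track}(b), giving a watering of $W$. The pattern outside $G[A]$ does not depend on the $A$-flow. By Lemma~\ref{LE: odd boundary}, we therefore obtain waterings of both parities.

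Let $Y\subseteq W$ be a light unbalanced cell disjoint from $A$. It does not lie in $W'$, so it meets $D$. Being dangerous, it lies in some $S\in\mathcal S$ on $P$. By (P3), $Y=S$, and $N_S$ is an open new valve. So there is at most one such cell. Observation~\ref{OB: atom} completes the proof.
\hfill$\Box$

\section{Integer flows}\label{S: integer}

We first treat cubic graphs.

\begin{theorem}\label{TH: cubic}
Every flow-admissible cyclically $4$-edge-connected cubic signed graph admits a nowhere-zero $6$-flow.
\end{theorem}

\begin{proof}
Suppose that $(G,\sigma)$ is a counterexample. A nonempty set $X$ inducing a forest has $|\delta(X)|\ge|X|+2$. So $G$ is connected and loopless, and (\ref{EQ: four}) holds for every $U$ with $|U^c|\ge2$. In particular it holds inside every cell of $G$. Hence Lemma~\ref{LE: cells}(a) and Observation~\ref{OB: atom} apply to all cells of $G$.

No neutral nowhere-zero $\mathbb Z_6$-flow has a lift. For any such flow, each cut $\delta(X_i)$ in Lemma~\ref{LE: obstruction} separates two circuits. Therefore
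$$4\le|\delta(X_i)|\le w(\delta(X_i))\le y_i\le4,$$
and so $m\ge6$. We conclude:
\begin{itemize}
\item[$(*)$] Every neutral nowhere-zero $\mathbb Z_6$-flow of $(G,\sigma)$ has six pairwise disjoint light unbalanced cells.
\end{itemize}

By Theorem~\ref{TH: Z6} and $(*)$, there are six disjoint unbalanced cells. Choose an atom $A$ in one of them and an unbalanced circuit $C$ in $G[A]$. Put $U=V(G)\setminus V(C)$. The set $A^c\subseteq U$ is a cell containing five disjoint unbalanced circuits. So $G[U]$ contains an unbalanced theta. By Theorem~\ref{TH: parity}, $U$ has a watering of odd parity with at most three pairwise disjoint light unbalanced cells in $U$.

Give the chords of $C$ the value $2$. As $C$ is unbalanced, a value $\alpha$ propagated around $C$ returns as $t-\alpha$ for some fixed $t\in\{0,2,4\}$. The equation $2\alpha=t$ has an odd solution in $\mathbb Z_6$. Hence the watering extends to a nowhere-zero $\mathbb Z_6$-flow which is odd on $C$. Both the watering and $C$ contribute an odd number of negative edges with odd value, so this flow is neutral.

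A cell not contained in $U$ meets $A$. By Observation~\ref{OB: atom}, the flow has at most $3+2=5$ pairwise disjoint light unbalanced cells. This contradicts $(*)$.
\end{proof}

It remains to reduce the main theorem to Theorem~\ref{TH: cubic}. The contraction of balanced sides below follows \cite{LLSSZ}.

\medskip\noindent{\bf Proof of Theorem~\ref{TH: main}.}
Let $(G,\sigma)$ be a counterexample with as few edges as possible. It has at least two edges and no vertex of degree one. Suppressing a vertex of degree two preserves the hypotheses, so the minimum degree is at least three.

Let $\delta(X)$ be a cut with at most three edges. By hypothesis we may assume that $X$ is balanced. Suppose a component of $G[X]$, with vertex set $Y$, has an edge. Switch so that $G[Y]$ is all-positive and contract $Y$. The resulting graph satisfies the hypotheses, so it has a nowhere-zero $6$-flow. Now contract $Y^c$ in $G$ instead, and regard the result as an unsigned graph oriented by the half-edges at $Y$. It inherits a nowhere-zero integer flow from $G$, so it is bridgeless. By Lemma~\ref{LE: extend}, the $6$-flow extends over $G[Y]$, a contradiction. Thus $G[X]$ has no edges. It follows that every cut of size at most three has a side which is a single loopless vertex of degree three.

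Replace each vertex of degree $d\ge4$ by an all-positive prism $C_d\,\square\,K_2$ in which each of the $d$ rungs is subdivided once. Attach the $d$ half-edges to the subdividing vertices. Let $G^*$ be the resulting cubic signed graph. A nowhere-zero integer flow of $G$ extends to an integer flow of $G^*$. Adding large multiples of nowhere-zero flows of the subdivided prisms shows that $G^*$ is flow-admissible.

Suppose that a cut of $G^*$ of size at most three separates two circuits, and take a smallest such cut. No vertex is incident with two of its edges, since otherwise that vertex could be moved to the other side. Suppose the cut splits a subdivided prism. As $C_d\,\square\,K_2$ is cyclically $4$-edge-connected, one side contains at most one of its $2d$ original vertices. If there is one, it is incident with two edges of the cut. If there is none, the same holds for a subdividing vertex on that side. So no prism is split, and the cut comes from a cut of $G$. Then one side is a single loopless vertex, which contains no circuit, a contradiction.

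Hence $G^*$ is cyclically $4$-edge-connected. By Theorem~\ref{TH: cubic} it admits a nowhere-zero $6$-flow. Contracting the prisms gives a nowhere-zero $6$-flow of $(G,\sigma)$, and this contradiction completes the proof.
\hfill$\Box$

\medskip
In a $3$-edge-connected graph, Lemma~\ref{LE: obstruction} allows one further kind of cut, whose three edges have values $\pm1,\pm1,\pm2$. Our construction does not control these cuts, and we leave the following case of Bouchet's conjecture open.

\begin{problem}
Does every flow-admissible $3$-edge-connected signed graph admit a nowhere-zero $6$-flow?
\end{problem}

\end{document}
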